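# G-crossed braided zesting by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaney, Galindo, Plavnik, Rowell and Zhang proved that a zesting of a $G$-crossed braided fusion category is again $G$-crossed braided. They also proved that two $G$-crossed extensions of $\mathcal B$ are related by zesting exactly when they define the same homomorphism $G\to\operatorname{Pic}(\mathcal B)$. Their proof rests on the homotopy-theoretic classification of extensions and its obstruction theory. We prove both statements directly from one elementary cancellation lemma. The proof extends to infinite groups and non-semisimple tensor categories.

## 1. The theorem

### Conventions

The ground field is algebraically closed of characteristic zero, and all functors are linear over it. Fix a finite group $G$ and a braided fusion category $\mathcal B$. Write $h^g=g^{-1}hg$. The letters $a,b$ denote objects of $\mathcal B$.

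Juxtaposed objects are tensored, and juxtaposed morphisms are composed. We omit identity tensor factors when it is clear where a morphism acts. By Mac Lane's coherence theorem we suppress associativity and unit constraints, except when constructing new ones.

A **crossed extension** of $\mathcal B$ is a faithfully graded $G$-crossed braided fusion category $\mathcal D=\bigoplus_g\mathcal D_g$ with $\mathcal D_e=\mathcal B$ as a braided category. Thus it has autoequivalences $X\mapsto X^g$ taking $\mathcal D_h$ to $\mathcal D_{h^g}$, with $\mathbf 1^g\cong\mathbf 1$, and natural isomorphisms
$$\mu_g:(XY)^g\to X^gY^g,\qquad \gamma_{g,h}:X^{gh}\to (X^g)^h,\qquad c_{X,M}:XM\to MX^g\quad(M\in\mathcal D_g).$$
For $M\in\mathcal D_g$ and $N\in\mathcal D_h$, these satisfy two hexagon axioms:
$$\mu_g\,c_{XY,M}=c_{X,M}\,c_{Y,M},\tag{H1}$$
$$\gamma_{g,h}\,c_{X,MN}=c_{X^g,N}\,c_{X,M}.\tag{H2}$$
They also satisfy four further axioms:
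$$(\mu_g\otimes1)\,\mu_g=(1\otimes\mu_g)\,\mu_g\quad\text{on }(XYZ)^g,\tag{A1}$$
$$(\gamma_{g,h})^k\,\gamma_{gh,k}=\gamma_{h,k}\,\gamma_{g,hk}\quad\text{on }X^{ghk},\tag{A2}$$
$$(\gamma_{g,h}\otimes\gamma_{g,h})\,\mu_{gh}=\mu_h\,(\mu_g)^h\,\gamma_{g,h}\quad\text{on }(XY)^{gh},\tag{A3}$$
$$\gamma_{h,g}^{-1}\,\mu_g\,(c_{X,Y})^g=\gamma_{g,h^g}^{-1}\,c_{X^g,Y^g}\,\mu_g\quad\text{on }(XY)^g,\ Y\in\mathcal D_h.\tag{A4}$$
As usual, $e$ acts as the identity, and $\mu_e,\gamma_{e,g},\gamma_{g,e}$ are identities.

An **equivalence** of crossed extensions consists of a degree-preserving monoidal equivalence $(F,J)$ that is the identity on $\mathcal B$, and monoidal natural isomorphisms $\eta_g:(FX)^g\to F(X^g)$ with $\eta_e=1$. With $J$ suppressed, these must satisfy
$$F(c_{X,M})=\eta_g\,c_{FX,FM},\tag{E1}$$
$$F(\gamma_{g,h})\,\eta_{gh}=\eta_h\,(\eta_g)^h\,\gamma_{g,h}.\tag{E2}$$

### Zesting

Let $\mathcal C$ be a crossed extension of $\mathcal B$. As in [1], we take the category being zested to be strict: it is strict monoidal, and $\mu,\gamma$ are identities. Every $G$-crossed braided category is equivalent to a strict one [5].

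A **zesting datum** $\zeta=(\lambda,\nu)$ consists of invertible objects $\lambda_{g,h}\in\mathcal B$ and isomorphisms
$$\nu_{g,h,k}:\lambda_{g,h}^k\lambda_{gh,k}\to\lambda_{h,k}\lambda_{g,hk}$$
such that $\lambda_{e,g}=\lambda_{g,e}=\mathbf 1$, $\nu_{g,e,k}=1$, and
$$(\nu_{h,k,l}\otimes1)(1\otimes\nu_{g,hk,l})(\nu_{g,h,k}^l\otimes1)=(1\otimes\nu_{g,h,kl})(c_{\lambda_{g,h}^{kl},\lambda_{k,l}}\otimes1)(1\otimes\nu_{gh,k,l}).\tag{Z}$$
Let $\mathcal C^\zeta$ be the graded category $\mathcal C$ with the following product and associator, for $X,Y,Z$ of degrees $g,h,k$:
$$X*Y=XY\lambda_{g,h},\qquad \hat\alpha_{X,Y,Z}=\nu_{g,h,k}\,c_{\lambda_{g,h},Z}:\ XY\lambda_{g,h}Z\lambda_{gh,k}\to XYZ\lambda_{h,k}\lambda_{g,hk}.\tag{1}$$
For each invertible $L$ fix an isomorphism $i_L:\mathbf 1\to L^*L$, with $\mathbf 1^*=\mathbf 1$ and $i_{\mathbf 1}=1$. For $X\in\mathcal C_x$ put
$$X^{[g]}=X^g\lambda_{x,g}\lambda_{g,x^g}^*,\qquad t_{X,g}=1\otimes i_{\lambda_{g,x^g}}:\ X^g\lambda_{x,g}\to X^{[g]}\lambda_{g,x^g}.$$

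**Theorem** ([1, Proposition 3.3, Theorems 3.8 and 3.12, §3.5.1]).

**(A)** *For every zesting datum $\zeta$, the category $\mathcal C^\zeta$ is a crossed extension of $\mathcal B$, with action $X\mapsto X^{[g]}$ and crossed braiding $\hat c_{X,M}=t_{X,g}\,c_{X,M}$. Its tensorators and compositors are uniquely determined, and are given by (6) and (7) below.*

**(B)** *A crossed extension $\mathcal D$ of $\mathcal B$ is equivalent to some $\mathcal C^\zeta$ if and only if $\mathcal D_g\simeq\mathcal C_g$ as left $\mathcal B$-module categories for every $g$.*

The homomorphism $G\to\operatorname{Pic}(\mathcal B)$ attached to $\mathcal D$ is $g\mapsto[\mathcal D_g]$. So the condition in (B) says precisely that $\mathcal C$ and $\mathcal D$ have the same homomorphism.

### Previous work

Zesting was formalized in [2], and the theorem is due to [1]. There, the crossed structure in (A) comes from the equivalence between central and crossed extensions [4, Proposition 8.11]; see also [6]. That equivalence relies on the invertibility of the graded components [3, Theorem 6.1]. The proof of (B) in [1] also uses:

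- the classification of crossed extensions by monoidal 2-functors into the Picard 2-categorical group, due to Etingof–Nikshych–Ostrik [3, Theorem 7.12] and Davydov–Nikshych [4, Theorem 8.13];
- the $H^2$- and $H^3$-torsor descriptions of liftings [3, §8];
- the Pontryagin–Whitehead formula for the change of the $H^4$-obstruction [3, §8.7].

Barkeshli–Cheng [7] and Aasen–Bonderson–Knapp [8] give skeletal versions of the construction. For modular $\mathcal B$, the completeness statement in [8] again comes from [3]. The paper [9] relates zestings with transparent $\lambda$ to condensed fiber products. I know of no earlier proof of (B) that avoids the classification of extensions.

### What is new

The proof below uses none of the results just listed. It needs no relative tensor products, monoidal 2-functors, cohomology or pivotal structures.

It rests on one observation: *a natural map $X_1\cdots X_nU\to X_1\cdots X_nV$ that is $\mathcal B$-linear in each $X_i$ separately has the form $1\otimes f$.* Separate linearity is preserved by composition, so it can be checked by inspection. The cases $n=1,2,3$ produce $\mu$, $\gamma$ and $\nu$, respectively. In particular, $\nu$ is read off from the associator of $\mathcal D$, so there is no obstruction to compute.

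Several ideas are inherited. The one-variable case of Lemma 1 is essentially [3, Theorem 6.1], an analogue of Dade's theorem on strongly graded rings. We reprove it in a few lines by an Eilenberg–Watts argument. Comparing two products through an autoequivalence of a component is the idea behind the $H^2$-torsor in [3]. Passing through the relative braiding follows [4], and solving the hexagons for $\mu,\gamma$ follows [1]. Lemma 3 is the pentagon computation of [1, 2].

There are two by-products. Section 6 corrects the picture of the compositor in the arXiv version of [1]. Section 7 removes the finiteness and semisimplicity hypotheses.

## 2. The cancellation lemma

A **central extension** of $\mathcal B$ is a faithfully $G$-graded fusion category $\mathcal D$ with $\mathcal D_e=\mathcal B$, equipped with a *relative braiding*. This is a natural isomorphism $c_{X,b}:Xb\to bX$ that extends the braiding of $\mathcal B$ and satisfies
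$$c_{XY,b}=c_{X,b}\,c_{Y,b},\qquad c_{X,ab}=c_{X,b}\,c_{X,a}.\tag{2}$$
These identities force $c_{\mathbf 1,b}=1$ and $c_{X,\mathbf 1}=1$. Every crossed extension is central, by (H1) and (H2).

We call left $\mathcal B$-module functors and transformations **$\mathcal B$-linear**. Thus a $\mathcal B$-linear functor $P$ has a natural invertible constraint $\varphi_{b,X}:P(bX)\to bP(X)$ with $\varphi_{ab,X}=\varphi_{b,X}\,\varphi_{a,bX}$. A natural transformation is $\mathcal B$-linear if it commutes with the constraints. We use three rules.

- **(L1)** In a central extension, $X\mapsto UXV$ is $\mathcal B$-linear with constraint $c_{U,b}$. By (2), a composite of two such functors again has a constraint of this form. By naturality of $c$, every map $f\otimes1_X\otimes f'$ is $\mathcal B$-linear in $X$.
- **(L2)** In a crossed extension, $c_{X,M}$ is $\mathcal B$-linear in $M$. This is the case $c_{X,bM}=c_{X,M}\,c_{X,b}$ of (H2).
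- **(L3)** $\mathcal B$-linear transformations are closed under composition, inversion, and composition with a $\mathcal B$-linear functor on either side. A quasi-inverse of a $\mathcal B$-linear equivalence is $\mathcal B$-linear.

**Lemma 1.** *Let $\mathcal D$ be a central extension.*

(a) *If $0\ne M\in\mathcal D_g$, then $M\otimes-$ is faithful.*

(b) *Fix $g_1,\dots,g_n\in G$ and $U,V\in\mathcal D$. Suppose that*
$$\theta:X_1\cdots X_nU\to X_1\cdots X_nV$$
*is natural and $\mathcal B$-linear in each $X_i\in\mathcal D_{g_i}$. Then $\theta=1\otimes f$ for a unique $f:U\to V$. If $\theta$ is invertible, so is $f$.*

(c) *Every $\mathcal B$-linear functor $P:\mathcal D_g\to\mathcal D_{gh}$ is $\mathcal B$-linearly isomorphic to $-\otimes U$ for some $U\in\mathcal D_h$. If $P$ is an autoequivalence of $\mathcal D_g$, then $U$ is invertible.*

*Proof.* Let $0\neq M\in\mathcal D_g$. The evaluation $p:M^*M\to\mathbf 1$ is nonzero, so by semisimplicity it has a section $s$. Thus the identity functor is a retract of $M^*M\otimes-$, which proves (a).

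(b) Uniqueness follows from (a). For existence, first let $n=1$ and $g_1=g$. For $X\in\mathcal D_g$ the object $XM^*$ lies in $\mathcal B$, so linearity gives $\theta_{XM^*M}=1_{XM^*}\otimes\theta_M$. By naturality,
$$\theta_X=(1_X\otimes p\otimes1_V)\,\theta_{XM^*M}\,(1_X\otimes s\otimes 1_U)=1_X\otimes\big[(p\otimes1_V)(1_{M^*}\otimes\theta_M)(s\otimes1_U)\big].$$
For $n>1$, this case gives $\theta=1_{X_1}\otimes\theta'$. For $X_1\ne0$ the functor $X_1\otimes-$ is faithful and $\mathcal B$-linear. Hence $\theta'$ is natural and $\mathcal B$-linear in the remaining variables, and induction applies. If $\theta$ is invertible, applying the result to $\theta^{-1}$ gives an inverse of $f$.

(c) The maps $s$ and $p$ make $P$ a $\mathcal B$-linear retract of the functor
$$X\mapsto P(XM^*M)\cong XM^*P(M).$$
The isomorphism here is $\varphi_{XM^*,M}$, which is $\mathcal B$-linear in $X$ by the axiom for $\varphi$. By (b), the idempotent defining the retract is $1\otimes\varepsilon$ for an idempotent $\varepsilon$ of $M^*P(M)\in\mathcal D_h$. Take $U=\operatorname{im}\varepsilon$.

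If $P$ is an autoequivalence, write its quasi-inverse as $-\otimes U'$. Then (b) gives $UU'\cong\mathbf 1\cong U'U$. ∎

## 3. The hexagons determine everything else

**Lemma 2.**

(a) *Let $\mathcal D$ be a central extension. Suppose given functors $X\mapsto X^g$ taking $\mathcal D_h$ to $\mathcal D_{h^g}$, and natural isomorphisms $c_{X,M}:XM\to MX^g$ that are $\mathcal B$-linear in $M\in\mathcal D_g$. Suppose that for $g=e$ these are the identity functor and the relative braiding. Then there are unique $\mu,\gamma$ satisfying (H1) and (H2), and they make $\mathcal D$ a crossed extension.*

(b) *Let $F$ be a degree-preserving monoidal equivalence between crossed extensions. If $F$ is the identity on $\mathcal B$ and preserves the relative braiding, then it extends to an equivalence of crossed extensions.*

*Proof.* (a) The isomorphisms
$$c_{X,M}\,c_{Y,M}\,c_{XY,M}^{-1}\qquad\text{and}\qquad c_{X^g,N}\,c_{X,M}\,c_{X,MN}^{-1}$$
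are $\mathcal B$-linear in $M$, and the second also in $N$. By Lemma 1(b) they equal $1_M\otimes\mu_g$ and $1_{MN}\otimes\gamma_{g,h}$ for unique isomorphisms $\mu_g,\gamma_{g,h}$. These are natural by Lemma 1(a).

We have $\mu_e=1$ by (2), $\gamma_{e,g}=1$ by linearity, and $\gamma_{g,e}=1$ by taking $N=\mathbf 1$. The maps $\gamma_{g,g^{-1}}$ and $\gamma_{g^{-1},g}$ show that $X\mapsto X^g$ is an equivalence. Lemma 1(b) applied to $c_{\mathbf 1,M}$ gives $\mathbf 1\cong\mathbf 1^g$.

Choose nonzero $M,N,K$ of degrees $g,h,k$. By Lemma 1(a), we may check each remaining axiom after tensoring on the left with these objects and precomposing with an isomorphism. The computations use only (H1), (H2) and naturality of $c$.

*(A1).* Precomposed with $c_{XYZ,M}$, both sides become $c_{X,M}\,c_{Y,M}\,c_{Z,M}$.

*(A2).* Precomposed with $c_{X,MNK}$, both sides become $c_{(X^g)^h,K}\,c_{X^g,N}\,c_{X,M}$.

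*(A3).* Precomposed with $c_{XY,MN}$, the two sides become
$$c_{X^g,N}\,c_{X,M}\,c_{Y^g,N}\,c_{Y,M}\qquad\text{and}\qquad c_{X^g,N}\,c_{Y^g,N}\,c_{X,M}\,c_{Y,M}.$$
The middle two maps act on disjoint factors, so they commute.

*(A4).* Precomposed with $c_{XY,M}$, the two sides become
$$\gamma_{h,g}^{-1}\,c_{Y,M}\,c_{X^h,M}\,c_{X,Y}=c_{Y,M}\,c_{X,YM}$$
and
$$\gamma_{g,h^g}^{-1}\,c_{X^g,Y^g}\,c_{X,M}\,c_{Y,M}=c_{X,MY^g}\,c_{Y,M}.$$
These agree by naturality of $c_{X,-}$.

(b) Suppress $J$. Since $F$ preserves the relative braiding, $F(c_{X,M})\,c_{FX,FM}^{-1}$ is $\mathcal B$-linear in $M$. Since $F$ is a $\mathcal B$-linear equivalence on each component, Lemma 1(b) writes this map as $1_{FM}\otimes\eta_g$. Then $\eta_g$ is a natural isomorphism, $\eta_e=1$, and (E1) holds.

Monoidality of $\eta_g$ is the equation $F(\mu_g)\,\eta_g=(\eta_g\otimes\eta_g)\,\mu_g$. Precomposed with $c_{F(XY),FM}$, both sides become $F(c_{X,M}\,c_{Y,M})$. Similarly, precomposed with $c_{FX,F(MN)}$, both sides of (E2) become $F(c_{X^g,N}\,c_{X,M})$. ∎

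## 4. Proof of (A)

**Lemma 3.** *For any objects $\lambda_{g,h}\in\mathcal B$ and isomorphisms $\nu_{g,h,k}$, the maps $\hat\alpha$ in (1) satisfy the pentagon axiom if and only if (Z) holds.*

*Proof.* Take nonzero $X,Y,Z,W$ of degrees $g,h,k,l$. At each vertex of the pentagon, use $c$ to move the $\lambda$'s to the right of $XYZW$, keeping their order. This identifies the vertex with $XYZW\otimes T$, where $T$ is as follows.

| | Vertex | $T$ |
|---|---|---|
| 1 | $((X*Y)*Z)*W$ | $\lambda_{g,h}^{kl}\,\lambda_{gh,k}^l\,\lambda_{ghk,l}$ |
| 2 | $(X*(Y*Z))*W$ | $\lambda_{h,k}^l\,\lambda_{g,hk}^l\,\lambda_{ghk,l}$ |
| 3 | $X*((Y*Z)*W)$ | $\lambda_{h,k}^l\,\lambda_{hk,l}\,\lambda_{g,hkl}$ |
| 4 | $X*(Y*(Z*W))$ | $\lambda_{k,l}\,\lambda_{h,kl}\,\lambda_{g,hkl}$ |
| 5 | $(X*Y)*(Z*W)$ | $\lambda_{g,h}^{kl}\,\lambda_{k,l}\,\lambda_{gh,kl}$ |

By the hexagons in $\mathcal C$, each edge becomes $1_{XYZW}$ tensored with a map between these objects.

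- The edge $1\to2$ gives $\nu_{g,h,k}^l\otimes1$, by naturality of $c_{-,W}$.
- The edges $2\to3$, $3\to4$ and $1\to5$ give $1\otimes\nu_{g,hk,l}$, $\nu_{h,k,l}\otimes1$ and $1\otimes\nu_{gh,k,l}$.
- The edge $5\to4$ moves $\lambda_{g,h}$ past all of $Z*W=ZW\lambda_{k,l}$. It therefore gives $(1\otimes\nu_{g,h,kl})(c_{\lambda_{g,h}^{kl},\lambda_{k,l}}\otimes1)$.

So the pentagon is (Z) tensored with $1_{XYZW}$. Apply Lemma 1(a). ∎

Now let $\zeta$ be a zesting datum.

**Monoidal structure.** Lemma 3 gives the pentagon. Putting $g=h=e$ in (Z) gives $\nu_{e,k,l}=1$, and putting $k=l=e$ gives $\nu_{g,h,e}=1$. Hence, for $X,Y$ of degrees $g,h$,
$$\hat\alpha_{b,X,Y}=1,\qquad\hat\alpha_{X,b,Y}=1,\qquad\hat\alpha_{X,Y,b}=c_{\lambda_{g,h},b}.\tag{3}$$
So $\mathcal C^\zeta$ is monoidal with identity unit constraints. Its trivial component is $\mathcal B$, and
$$\mathcal C^\zeta_g=\mathcal C_g\quad\text{as }\mathcal B\text{-module categories.}\tag{4}$$

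**Duals.** For $X\in\mathcal C_g$ put $L=\lambda_{g,g^{-1}}$ and $\bar X=X^*L^*$. Consider the isomorphism
$$w=\nu_{g,g^{-1},g}\,c_{L,X}\,(i_L\otimes1_X):X\to L^*X\lambda_{g^{-1},g},$$
and define
$$u=\operatorname{coev}_X\otimes\, i_L:\mathbf 1\to X*\bar X,\qquad v=\operatorname{ev}_X\,(1_{X^*}\otimes w^{-1}):\bar X*X\to\mathbf 1.$$
Since $\hat\alpha\,(u*1_X)=\operatorname{coev}_X\otimes\,w$, the zigzag of $u,v$ on $X$ equals the original zigzag, which is $1_X$.

It follows that the zigzag $z$ on $\bar X$ satisfies $(1_X*z)\,u=u$. By the duality of $X$ in $\mathcal C$, this says $(z\otimes1_L)(1_{X^*}\otimes i_L)=1_{X^*}\otimes i_L$. Hence $z=1$, and $\bar X$ is a dual of $X$. Every homogeneous object is isomorphic to some $\bar X$, so duals exist on both sides. Thus $\mathcal C^\zeta$ is a fusion category.

**Relative braiding.** Keep the maps $c_{X,b}:X*b\to b*X$. By (3), the two identities (2) for $\mathcal C^\zeta$, with associators inserted, read
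$$c_{XY\lambda_{g,h},b}=c_{X,b}\,c_{Y,b}\,c_{\lambda_{g,h},b},\qquad c_{X,ab}=c_{X,b}\,c_{X,a}.$$
Both hold in $\mathcal C$. So $\mathcal C^\zeta$ is a central extension.

**Crossed structure.** By (3), the functors $X*-$ and $-*X^{[g]}$ have constraints $c_{X,b}$ and $1$. These are the same constraints that (L1) assigns to them in $\mathcal C$. By (L1)–(L3),
$$\hat c_{X,M}=t_{X,g}\,c_{X,M}:X*M\to M*X^{[g]}$$
is therefore $\mathcal B$-linear in $M$. For $g=e$ it is the relative braiding. Lemma 2(a) now makes $\mathcal C^\zeta$ a crossed extension, with unique $\hat\mu$ and $\hat\gamma$. We write these out in Section 6. ∎

## 5. Proof of (B)

An equivalence $\mathcal D\simeq\mathcal C^\zeta$ restricts to $\mathcal B$-linear equivalences of components. So the condition is necessary, by (4).

Conversely, choose $\mathcal B$-linear equivalences $F_g:\mathcal D_g\to\mathcal C_g$, with $F_e$ the identity. Let $F=\bigoplus_gF_g$, with constraint $\varphi$.

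**Step 1: finding $\lambda$.** For $\mathcal B$-module categories $\mathcal M,\mathcal N$, the category $\operatorname{Fun}_{\mathcal B}(\mathcal M,\mathcal N)$ of $\mathcal B$-linear functors is again a $\mathcal B$-module category. The functor $b\cdot P$ is $X\mapsto bP(X)$, with constraint
$$bP(aX)\cong baP(X)\xrightarrow{\ c_{a,b}^{-1}\ }abP(X).$$
Precomposition with a $\mathcal B$-linear functor commutes with this action. Postcomposition with a $\mathcal B$-linear functor $Q$ is $\mathcal B$-linear through the constraint $Q(bP(X))\to bQ(P(X))$. This map is $\mathcal B$-linear in $X$ because the constraint of $Q$ is natural with respect to $c_{a,b}$.

By Lemma 1(b) and (c), the functor
$$\mathcal D_h\to\operatorname{Fun}_{\mathcal B}(\mathcal D_g,\mathcal D_{gh}),\qquad Y\mapsto-\otimes Y,$$
is an equivalence. It is $\mathcal B$-linear, with constraint $c_{X,b}:XbY\to bXY$. Indeed, the first identity in (2) gives $c_{a,b}^{-1}\,c_{aX,b}=1_a\otimes c_{X,b}$, so this map is $\mathcal B$-linear in $X$. The second identity in (2) is the axiom for a constraint. The same holds for $\mathcal C$.

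Composing with $F$, we obtain two $\mathcal B$-linear equivalences with the same target:
$$S:\mathcal D_h\to\operatorname{Fun}_{\mathcal B}(\mathcal D_g,\mathcal C_{gh}),\qquad Y\mapsto F(-\otimes Y),$$
$$S':\mathcal C_h\to\operatorname{Fun}_{\mathcal B}(\mathcal D_g,\mathcal C_{gh}),\qquad U\mapsto F(-)\otimes U.$$
By Lemma 1(c), the autoequivalence $S'^{-1}SF_h^{-1}$ of $\mathcal C_h$ is isomorphic to $-\otimes\lambda_{g,h}$ for an invertible $\lambda_{g,h}\in\mathcal B$. Thus $S(Y)\cong S'(F(Y)\lambda_{g,h})$, $\mathcal B$-linearly in $Y$. Evaluating at $X$ gives natural isomorphisms
$$J_{X,Y}:F(XY)\to F(X)F(Y)\lambda_{g,h}=FX*FY$$
that are $\mathcal B$-linear in $X$ and in $Y$.

**Step 2: normalizing.** By Lemma 1(b), the map $J_{\mathbf 1,Y}:FY\to F(Y)\lambda_{e,h}$ comes from an isomorphism $\mathbf 1\cong\lambda_{e,h}$. Use it to replace $\lambda_{e,h}$ by $\mathbf 1$. Do the same with $J_{X,\mathbf 1}$ and $\lambda_{g,e}$. For $\lambda_{e,e}$ both isomorphisms equal $J_{\mathbf 1,\mathbf 1}$, so the two replacements agree. We now have
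$$\lambda_{e,h}=\lambda_{g,e}=\mathbf 1,\qquad J_{\mathbf 1,Y}=1,\qquad J_{X,\mathbf 1}=1.$$

**Step 3: finding $\nu$.** For $X,Y,Z\in\mathcal D$ of degrees $g,h,k$, consider the composite
$$\begin{aligned}
F(X)F(Y)F(Z)\,\lambda_{g,h}^k\lambda_{gh,k}
&\xrightarrow{\ c_{\lambda_{g,h},FZ}^{-1}\ }(FX*FY)*FZ\\
&\xrightarrow{\ J_{XY,Z}^{-1}\,(J_{X,Y}^{-1}*1)\ }F(XYZ)\\
&\xrightarrow{\ (1*J_{Y,Z})\,J_{X,YZ}\ }F(X)F(Y)F(Z)\,\lambda_{h,k}\lambda_{g,hk}.
\end{aligned}\tag{5}$$
By Step 1 and (L1)–(L3), every arrow is $\mathcal B$-linear in each of $X,Y,Z$. Since the $F_g$ are $\mathcal B$-linear equivalences, Lemma 1(b) shows that (5) is $1\otimes\nu_{g,h,k}$ for a unique isomorphism $\nu_{g,h,k}$.

This says exactly that $(F,J)$ carries the associator of $\mathcal D$ to the map $\hat\alpha$ in (1). The associator of $\mathcal D$ satisfies the pentagon and $F$ is an equivalence, so $\hat\alpha$ satisfies the pentagon. Lemma 3 gives (Z). Taking $Y=\mathbf 1$ in (5) gives $\nu_{g,e,k}=1$.

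Thus $\zeta=(\lambda,\nu)$ is a zesting datum, and $(F,J):\mathcal D\to\mathcal C^\zeta$ is a monoidal equivalence.

**Step 4: the crossed structure.** Linearity of $J_{X,Y}$ in $X$, evaluated at $X=\mathbf 1$, gives $J_{b,Y}=\varphi_{b,Y}$. In particular, $(F,J)$ is the identity on $\mathcal B$. Linearity in $Y$, evaluated at $Y=\mathbf 1$, then gives
$$J_{b,X}\,F(c_{X,b})=c_{FX,b}\,J_{X,b}.$$
So $F$ preserves the relative braiding. By (A) and Lemma 2(b), it extends to an equivalence of crossed extensions. ∎

## 6. The tensorators and compositors

Let $X,Y,M,N$ have degrees $x,y,g,h$. With associators displayed, the hexagons in $\mathcal C^\zeta$ are
$$(1*\hat\mu_g)\,\hat c_{X*Y,M}=\hat\alpha\,(\hat c_{X,M}*1)\,\hat\alpha^{-1}\,(1*\hat c_{Y,M})\,\hat\alpha,$$
$$\hat\alpha\,(1*\hat\gamma_{g,h})\,\hat c_{X,M*N}\,\hat\alpha=(1*\hat c_{X^{[g]},N})\,\hat\alpha\,(\hat c_{X,M}*1).$$
Substitute the definitions of $\hat\alpha$ and $\hat c$. By naturality and the hexagons in $\mathcal C$, the crossings that carry $M$ and $N$ to the left can be performed first. On both sides of the first equation they compose to $c_{XY\lambda_{x,y},M}$. On both sides of the second they compose to $c_{X^g\lambda_{x,g},N}\,c_{X,M}$.

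Cancel these maps, and then cancel $M$ and $N$ by Lemma 1(a). With $Y'=Y^{[g]}$ and $X''=(X^{[g]})^{[h]}$, what remains is
$$\hat\mu_g\otimes1=\nu_{g,x^g,y^g}\;c_{\lambda_{g,x^g},Y'}\;t_{X,g}\;c_{\lambda_{x,g},Y'}^{-1}\;\nu_{x,g,y^g}^{-1}\;t_{Y,g}\;\nu_{x,y,g}\;t_{X*Y,g}^{-1},\tag{6}$$
$$1\otimes\hat\gamma_{g,h}\otimes1=c_{\lambda_{g,h},X''}^{-1}\;\nu_{g,h,x^{gh}}^{-1}\;t_{X^{[g]},h}\;\nu_{g,x^g,h}\;(t_{X,g})^h\;\nu_{x,g,h}^{-1}\;c_{X^{gh},\lambda_{g,h}}^{-1}\;t_{X,gh}^{-1}.\tag{7}$$
The sources are $(X*Y)^{[g]}\lambda_{g,(xy)^g}$ and $\lambda_{g,h}X^{[gh]}\lambda_{gh,x^{gh}}$, respectively. The extra tensor factors are invertible, so these formulas determine $\hat\mu$ and $\hat\gamma$. This completes the proof of the theorem.

**Remark.** Formula (6) is the tensorator pictured in [1, Theorem 3.8]. Formula (7) solves the equation that defines the compositor in [1]. However, the picture in the December 2022 arXiv version omits the two crossings of $X$ with $\lambda_{g,h}$. I have not compared the journal version.

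These crossings are needed. For $X\in\mathcal B$, formula (7) reduces to the inverse double braiding of $X^{gh}$ with $\lambda_{g,h}$. This is the familiar change of symmetry fractionalization [7, 10].

For example, let $\mathcal B$ be the category of $(\mathbb Z/2)^2$-graded vector spaces with braiding $c_{u,v}=(-1)^{u_1v_2}$. Let $G=\{e,\sigma\}$ act trivially on $\mathcal C=\mathcal B\boxtimes\operatorname{Vec}_G$, and take $\lambda_{\sigma,\sigma}=(1,0)$ and $\nu=1$. Then $\hat\gamma_{\sigma,\sigma}$ is $1$ on the unit and $-1$ on the object $(0,1)$. Without the crossings it would be the same scalar on both.

## 7. Beyond fusion categories

Ordinary zesting was extended to general tensor categories in [11], and the classification in [4] covers finite tensor categories. Our proof needs no finiteness assumption beyond the local finiteness in the definition of a tensor category.

**Proposition 4.** *The theorem holds for any group $G$, with "fusion category" replaced throughout by "tensor category" in the sense of [12, Definition 4.1.1].*

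*Proof.* In a tensor category, $\otimes$ is exact in each variable and $\mathbf 1$ is simple [12, §§4.2–4.3]. Restrict $\operatorname{Fun}_{\mathcal B}$ and Lemma 1(c) to right exact functors. All functors to which we applied Lemma 1(c) are then right exact.

Finiteness of $G$ was never used. Semisimplicity was used only to split $p:E=M^*M\to\mathbf 1$ in Lemma 1. In general $p$ is still an epimorphism. Let $j:K\to E$ be its kernel. We replace the three uses of the splitting as follows.

(a) If $1_M\otimes f=0$, then $f\,(p\otimes1)=p\otimes f=0$, so $f=0$.

(b) For $n=1$, naturality and linearity give
$$\theta_X\,(1_X\otimes p\otimes1_U)=1_X\otimes f_0,\qquad\text{where } f_0=(p\otimes1_V)(1_{M^*}\otimes\theta_M).$$
By (a), $f_0\,(j\otimes1_U)=0$. Hence $f_0=f\,(p\otimes1_U)$ for some $f:U\to V$. Cancelling the epimorphism $1_X\otimes p\otimes1_U$ gives $\theta_X=1_X\otimes f$.

(c) The sequence $KE\xrightarrow{j\otimes p}E\to\mathbf 1\to0$ is exact. So $P$ is the cokernel of the $\mathcal B$-linear transformation
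$$XKM^*P(M)\cong P(XKE)\longrightarrow P(XE)\cong XM^*P(M).$$
By (b) this transformation is $1_X\otimes f$ for some $f$. Hence $P\cong-\otimes\operatorname{coker}f$.

The rest of the proof is unchanged. ∎
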